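\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newenvironment{proof}{{\bf Proof:\,}}{\hspace*{\fill}\rule{1.2ex}{1.2ex}\\ }
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Regularity of the Finsler Heat Flow\\ by Lifting to the Tangent Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{}

This note concerns the smoothness of the heat flow on a Finsler space $(M,F,m)$.
The heat equation on such a space is nonlinear, and its solutions can fail to be $\mathcal{C}^2$ even for smooth $F$ and $m$.
Ohta and Sturm \cite[Theorem 4.9]{OS} showed that they are $\mathcal{C}^{1,\alpha}$ in time and space
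whenever the Legendre transform and the logarithmic density of $m$ are Lipschitz in the base point.
We give a short proof of this theorem under the same hypotheses.
It consists in applying the linear H\"older estimate of Nash and Moser to two difference quotients:
\begin{itemize}
\item first to the quotient in \emph{time},
\[ w_\tau(t,x)=\frac{u(t+\tau,x)-u(t,x)}{\tau}; \]
\item then to the quotient in \emph{space}, with the direction $y$ as an additional variable,
\[ z_\eps(t,x,y)=\frac{u(t,x+\eps y)-u(t,x)}{\eps}. \]
\end{itemize}
The main observation is that $z_\eps$ solves a scalar parabolic equation in $2n$ space variables
whose ellipticity constants and right-hand side are bounded independently of $\eps$.
Hence we need no preliminary $H^2$-estimate, no gradient bound and no bootstrap.
The linear estimate, which is also the basis of the original proof, is the only regularity result that we quote.
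The other topics of \cite{OS} (gradient flows and comparison theorems) are not treated here.

\section{Finsler Spaces}\label{sc:pre}

\subsection{Standing Assumptions}

Our setting is that of \cite[Chapter 4]{OS}.
Let $M$ be a smooth $n$-dimensional manifold with a measure $m$,
and let $F:TM\to[0,\infty)$ be measurable and positively $1$-homogeneous on each fibre.
Around every point we require a chart and constants $\lambda,\lambda^*,\Lambda>0$ with the following two properties.
\begin{itemize}
\item[(i)]
For almost every $x$, the function $F^2(x,\cdot)/2$ is twice differentiable away from the origin,
and its Hessian $g(x,\xi)$ satisfies
\begin{equation}\label{eq:ell}
\lambda^*|\zeta|^2\le \zeta\cdot g(x,\xi)\zeta\le\lambda^{-1}|\zeta|^2
\qquad(\xi\ne0,\ \zeta\in\R^n).
\end{equation}
For such $x$, the \emph{Legendre transform} $J^*(x,p)$ of a covector $p$ is the maximizer of
$\xi\mapsto p\cdot\xi-F^2(x,\xi)/2$. We write $F^*(x,\cdot)$ for the norm dual to $F(x,\cdot)$.

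\item[(ii)]
We have $m(dx)=e^{-V(x)}dx$, and $V$ and $J^*(\cdot,p)$ are Lipschitz with
\begin{equation}\label{eq:lip}
\Big|\frac{\partial V}{\partial x^k}(x)\Big|\le\Lambda,\qquad
\Big|\frac{\partial J^*_i}{\partial x^k}(x,p)\Big|\le\Lambda F^*(x,p)
\end{equation}
for almost all $x$ and all $p$.
\end{itemize}
Condition (i) survives a change of coordinates, with new constants and on a smaller neighborhood,
so asking for a common chart is no restriction.
By (\ref{eq:ell}) and homogeneity, $F$ and $F^*$ are comparable to the Euclidean norm $|\cdot|$ of the chart.
We do not assume that $F$ is reversible.

\begin{defn}\rm
Let $I\subset\R$ be an open interval and $\Omega\subset M$ an open set.
A \emph{local solution} of the heat equation $\partial_tu=\bm{\Delta}u$ is a function $u$ with
$u,\,F^*(Du)\in L^2_{\rm loc}(I\times\Omega)$ such that
\[ \int_I\int_\Omega u\,\partial_tv\,dm\,dt=\int_I\int_\Omega Dv\cdot J^*(x,Du)\,dm\,dt
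\qquad\text{for all } v\in\mathcal{C}^\infty_c(I\times\Omega). \]
\end{defn}

\subsection{The Heat Equation in a Chart}

From here on, $D$ and $\dv$ are the Euclidean gradient and divergence in the space variables,
integrals are taken against Lebesgue measure, and equations hold in the sense of distributions.
H\"older norms refer to the Euclidean distance in all variables, time included.
Let $B_R\subset\R^n$ be the open ball of radius $R$ about the origin, and put $Q_R:=(-R,R)\times B_R$.

\begin{lemma}\label{lm:chart}
Near any given point of $I\times\Omega$, and after a translation and a parabolic dilation,
a local solution satisfies $u,Du\in L^2(Q_6)$ and
\begin{equation}\label{eq:heat}
\rho(x)\,\partial_tu=\dv A(x,Du)\qquad\text{in }Q_6.
\end{equation}
Here $A(x,0)=0$, and there is $L=L(\lambda,\lambda^*)\ge1$ such that,
for all $p,q\in\R^n$ and all $x,x'\in B_6$ outside a null set,
\begin{gather}
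L^{-1}\le\rho(x)\le L,\qquad |\rho(x')-\rho(x)|\le L|x'-x|,\label{eq:rho}\\
\big(A(x,p)-A(x,q)\big)\cdot(p-q)\ge L^{-1}|p-q|^2,\qquad |A(x,p)-A(x,q)|\le L|p-q|,\label{eq:mono}\\
|A(x',p)-A(x,p)|\le L|x'-x|\,|p|.\label{eq:base}
\end{gather}
\end{lemma}

\begin{proof}
Fix $x$ as in (\ref{eq:ell}) and put $\xi=J^*(x,p)$, $\xi'=J^*(x,q)$.
The function $F^2(x,\cdot)/2$ is $\mathcal{C}^1$ on all of $\R^n$, and by maximality its gradients at $\xi$ and $\xi'$ are $p$ and $q$.
The mean value theorem on the segment from $\xi'$ to $\xi$, cut at the origin if necessary, gives
\[ (p-q)\cdot(\xi-\xi')\ge\lambda^*|\xi-\xi'|^2,\qquad |p-q|\le\lambda^{-1}|\xi-\xi'|. \]
Therefore $(\xi-\xi')\cdot(p-q)\ge\lambda^*\lambda^2|p-q|^2$ and $|\xi-\xi'|\le|p-q|/\lambda^*$.

Now move the given point to the origin and replace $u$ by $u(r^2t,rx)$.
Since $J^*(x,\cdot)$ is positively homogeneous, we obtain (\ref{eq:heat}) with
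$\rho(x)=e^{V(0)-V(rx)}$ and $A(x,p)=\rho(x)J^*(rx,p)$.
By (\ref{eq:lip}), the Lipschitz constants of $\rho$ and $A(\cdot,p)$ on $B_6$ are $O(r)$ and $O(r)|p|$.
For small $r$ we also have $1/2\le\rho\le2$, and all the claims follow.
\end{proof}

\section{Linear Parabolic Equations}\label{sc:lin}

In this chapter $O\subset\R\times\R^N$ is the product of a bounded open interval and a bounded domain,
$O'\subset O$ is compact, and $\kappa\ge1$.
We will need both $N=n$ and $N=2n$.
The following theorem goes back to Nash \cite{Na} and Moser \cite{Mo}.
For the version with lower order terms see \cite[Chapter III, Theorems 8.1 and 10.1]{LSU} or \cite{AS}.

\begin{thm}[Nash--Moser]\label{th:NM}
Let $a$ be a measurable symmetric matrix field on $O$ with eigenvalues in $[\kappa^{-1},\kappa]$,
let $b$ be a measurable vector field with $|b|\le\kappa$, and let $f\in L^\infty(O)$.
If $w,Dw\in L^2(O)$ and
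\[ \partial_tw=\dv(aDw)+b\cdot Dw+f, \]
then $w$ has a continuous version, and
\begin{equation}\label{eq:holder}
\|w\|_{\mathcal{C}^\alpha(O')}\le C\big(\|w\|_{L^2(O)}+\|f\|_{L^\infty(O)}\big)
\end{equation}
with $\alpha=\alpha(N,\kappa)\in(0,1)$ and $C=C(N,\kappa,O,O')$.
\end{thm}

We restate this in terms of the flux, and add the usual energy inequality.

\begin{lemma}\label{lm:flux}
Let $\rho$ be a Lipschitz function of the space variables with $\kappa^{-1}\le\rho\le\kappa$ and $|D\rho|\le\kappa$.
Suppose that $w,Dw\in L^2(O)$, $f\in L^\infty(O)$, and that a measurable vector field $G$ satisfies
\begin{equation}\label{eq:flux}
\rho\,\partial_tw=\dv G+f,\qquad G\cdot Dw\ge\kappa^{-1}|Dw|^2,\qquad |G|\le\kappa|Dw|.
\end{equation}
\begin{itemize}
\item[\rm(i)] The conclusion of Theorem $\ref{th:NM}$ holds for $w$.
\item[\rm(ii)] For $\eta\in\mathcal{C}^\infty_c(O)$ with $0\le\eta\le1$ we have
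$\|\eta^2Dw\|_{L^2}\le C(\kappa,\eta)\big(\|\eta w\|_{L^2}+\|\eta f\|_{L^2}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Where $Dw\ne0$, put
\[ S:=G-\frac{Dw}{2\kappa},\qquad a:=\frac{\mathrm{Id}}{2\kappa}+\frac{S\otimes S}{S\cdot Dw}, \]
and put $a:=\mathrm{Id}$ elsewhere. Then $aDw=G$.
Since $S\cdot Dw\ge|Dw|^2/(2\kappa)$ and $|S|\le2\kappa|Dw|$, the eigenvalues of $a$ lie in $[1/(2\kappa),9\kappa^3]$.
As $\rho$ is Lipschitz, we may divide the equation by it:
\[ \partial_tw=\dv(\rho^{-1}aDw)+\rho^{-2}(aD\rho)\cdot Dw+\rho^{-1}f. \]
Theorem \ref{th:NM} now applies, with a larger constant that depends only on $\kappa$.

(ii) Test the equation with $\eta^4w$. The routine details are given in the Appendix.
\end{proof}

\section{The Heat Equation -- Regularity of Local Solutions}\label{sc:reg}

When $A$ and $\rho$ do not depend on $x$, every difference quotient of $u$ solves a homogeneous linear equation,
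and it is classical to deduce regularity from Theorem \ref{th:NM}.
The dependence on $x$ adds to the flux of a spatial difference quotient a term of size $|Du|$,
which at the outset is only square integrable.
In \cite{OS} this is overcome by proving $H^2$-regularity, differentiating the equation,
and raising the integrability of $Du$ step by step beyond the exponent $n+2$.
The general theory of quasilinear equations \cite[Chapter V]{LSU} first proves a separate bound for $|Du|$.
Below we absorb the extra term into the principal part instead.

The idea of treating the increment of a difference as an independent variable is not new.
Brandt \cite{Br1}, \cite{Br2} derived Schauder estimates by applying the maximum principle to differences,
for suitable operators in more variables; this is the closest precedent for our argument.
Related devices are Kruzhkov's additional space variable \cite{Kz}
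and Krylov's treatment of directional derivatives as functions of the point and the direction \cite{Kr}.
We do not know of an earlier use of Lemma \ref{lm:lift}.

\medskip

Throughout the chapter, $u$ is normalized as in Lemma \ref{lm:chart} and
\[ E:=\|Du\|_{L^2(Q_6)}. \]
The constants $C$ and $\alpha$ depend only on $n$ and $L$.
Lemma \ref{lm:flux}(i) with $w=u$ and $G=A(x,Du)$ shows that $u$ has a continuous version, which we use from now on.

\begin{prop}\label{pr:time}
The distributional derivative $\partial_tu$ satisfies $\|\partial_tu\|_{\mathcal{C}^\alpha(Q_3)}\le CE$.
\end{prop}

\begin{proof}
For $0<\tau<1$ consider $w_\tau=\big(u(t+\tau,x)-u(t,x)\big)/\tau$ on $Q_5$.
By (\ref{eq:heat}) and (\ref{eq:mono}), it satisfies (\ref{eq:flux}) with $\kappa=L$, $f=0$ and
\[ G=\frac{A\big(x,Du(t+\tau,x)\big)-A\big(x,Du(t,x)\big)}{\tau}. \]
To bound $w_\tau$ in $L^2$, we average (\ref{eq:heat}) over $[t,t+\tau]$ and get
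\[ \rho\,w_\tau=\dv\bar A,\qquad \bar A(t,x):=\int_0^1A\big(x,Du(t+s\tau,x)\big)\,ds,\qquad \|\bar A\|_{L^2(Q_5)}\le LE. \]
Fix $\eta\in\mathcal{C}^\infty_c(Q_5)$ with $0\le\eta\le1$ and $\eta=1$ on $Q_4$.
Testing with $\eta^2w_\tau$ and using Lemma \ref{lm:flux}(ii), we find
\[ L^{-1}\|\eta w_\tau\|_{L^2}^2
 \le-\int\bar A\cdot\big(\eta^2Dw_\tau+2\eta w_\tau D\eta\big)
 \le CE\,\|\eta w_\tau\|_{L^2}. \]
Thus $\|w_\tau\|_{L^2(Q_4)}\le CE$, and Lemma \ref{lm:flux}(i) gives $\|w_\tau\|_{\mathcal{C}^\alpha(Q_3)}\le CE$.
Since $w_\tau\to\partial_tu$ in distributions as $\tau\to0$, the Arzel\`a--Ascoli theorem finishes the proof.
\end{proof}

The next lemma is the key step.

\begin{lemma}[Lifting]\label{lm:lift}
For $0<\eps<1/(3L^2)$, the function
\[ z_\eps(t,x,y)=\frac{u(t,x+\eps y)-u(t,x)}{\eps},\qquad (t,x,y)\in O:=Q_2\times B_1, \]
satisfies the hypotheses of Lemma $\ref{lm:flux}$ in the $2n$ space variables $(x,y)$,
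with $\rho=\rho(x)$, $\kappa=6L^3$ and $\|f\|_{L^\infty(O)}\le CE$.
\end{lemma}

\begin{proof}
Write $x'=x+\eps y\in B_3$. The two halves of the gradient $Dz_\eps=(\xi,P)$ are
\[ \xi:=D_xz_\eps=\frac{Du(t,x')-Du(t,x)}{\eps},\qquad P:=D_yz_\eps=Du(t,x'). \]
They belong to $L^2(O)$, as does $z_\eps$.
For fixed $y$, subtract (\ref{eq:heat}) from its translate by $\eps y$ and divide by $\eps$.
This gives
\begin{equation}\label{eq:diff}
\rho(x)\,\partial_tz_\eps=\dv_xX+f,
\end{equation}
where
\[ X:=\frac{A(x',P)-A(x,P-\eps\xi)}{\eps},\qquad f:=\frac{\rho(x)-\rho(x')}{\eps}\,\partial_tu(t,x'). \]
Integrating in $y$, we see that (\ref{eq:diff}) holds in distributions on $O$.
By (\ref{eq:rho}) and Proposition \ref{pr:time}, $|f|\le CE$.
Inserting $\pm A(x,P)$ into $X$ and using (\ref{eq:mono}), (\ref{eq:base}) and $|y|<1$, we obtain almost everywhere
\begin{equation}\label{eq:X}
X\cdot\xi\ge L^{-1}|\xi|^2-L|P||\xi|,\qquad |X|\le L|\xi|+L|P|.
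\end{equation}

Now $P$ depends on $(x,y)$ only through $x+\eps y$, so that
\[ \dv_yP-\eps\dv_xP=0 \]
in distributions.
We add $K:=3L^3$ times this identity to (\ref{eq:diff}) and arrive at
\[ \rho(x)\,\partial_tz_\eps=\dv_{(x,y)}G+f,\qquad G:=(X-\eps KP,\ KP). \]
Since $\eps K\le L$, it follows from (\ref{eq:X}) that $|G|\le6L^3|Dz_\eps|$ and
\[ G\cdot Dz_\eps\ \ge\ \frac{|\xi|^2}{L}-2L|P||\xi|+3L^3|P|^2
 \ \ge\ \frac{|\xi|^2}{2L}+L^3|P|^2\ \ge\ \frac{|Dz_\eps|^2}{2L}. \]
This is (\ref{eq:flux}).
\end{proof}

\begin{thm}[$\mathcal{C}^{1,\alpha}$-Regularity]\label{th:main}
Let $(M,F,m)$ satisfy $(\ref{eq:ell})$ and $(\ref{eq:lip})$.
Then each local solution of $\partial_tu=\bm{\Delta}u$ on $I\times\Omega$ has a version which is locally of class
$\mathcal{C}^{1,\alpha}$ jointly in $t$ and $x$.
The exponent depends only on $n$ and the local ellipticity constants $\lambda,\lambda^*$.
In the normalization of Lemma $\ref{lm:chart}$,
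\[ \|\partial_tu\|_{\mathcal{C}^\alpha(Q_1)}+\|Du\|_{\mathcal{C}^\alpha(Q_1)}\le C\|Du\|_{L^2(Q_6)}. \]
\end{thm}

\begin{proof}
From $z_\eps=\int_0^1y\cdot Du(t,x+s\eps y)\,ds$ we get $\|z_\eps\|_{L^2(O)}\le CE$.
The function $z_\eps$ is continuous, so Lemmas \ref{lm:lift} and \ref{lm:flux}(i) give
\[ \|z_\eps\|_{\mathcal{C}^\alpha(\overline{Q}_1\times\overline{B}_{1/2})}\le CE \]
for all small $\eps$.
Fix $y=e_k/2$, where $e_k$ is the $k$-th coordinate vector.
As $\eps\to0$, the functions $z_\eps(\cdot,\cdot,e_k/2)$ tend to $\frac12\,\partial u/\partial x^k$ in distributions.
Hence $\|\partial u/\partial x^k\|_{\mathcal{C}^\alpha(Q_1)}\le CE$ by the Arzel\`a--Ascoli theorem.
Together with Proposition \ref{pr:time}, this shows that all first distributional derivatives of the continuous function $u$
are H\"older continuous on $Q_1$. They are therefore classical derivatives, and the theorem is proved.
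\end{proof}

The Sobolev regularity from which the proof in \cite{OS} starts is now a by-product.

\begin{cor}[$H^2$-Regularity]
Under the same assumptions, $D\partial_tu$ and $D^2u$ belong to $L^2_{\rm loc}(I\times\Omega)$.
\end{cor}

\begin{proof}
By Lemma \ref{lm:flux}(ii) and the $L^2$-bounds above, $Dw_\tau$ is bounded in $L^2(Q_1)$
and $D_xz_\eps$ is bounded in $L^2(Q_1\times B_{1/2})$.
Passing to weak limits, we find that $D\partial_tu$ and $D_x(y\cdot Du)$ lie in these spaces.
Multiplying the latter by $y^k$ and integrating over $B_{1/2}$ gives $D(\partial u/\partial x^k)\in L^2(Q_1)$.
\end{proof}

\begin{remark}\rm
(i) The limit $z=y\cdot Du(t,x)$ of $z_\eps$ is the differential of $u$, regarded as a function on $TM$.
This explains why the lifting works.
The troublesome term of size $|Du|$ is controlled by the fibre derivative $D_yz=Du$.
Moreover, $z$ is linear and hence harmonic on each fibre,
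so we may add as much diffusion along the fibres as ellipticity requires.

(ii) Only (\ref{eq:rho})--(\ref{eq:base}) and $A(x,0)=0$ were used in this chapter.
The result thus holds for every equation (\ref{eq:heat}) with these properties, whether or not $A$ comes from a Finsler structure.
\end{remark}

\section{Appendix}

\subsection*{Proof of Lemma \ref{lm:flux}(ii)}

Let a superscript $\delta$ denote mollification in $t$.
Since $\rho$ does not depend on $t$, we have $\rho\,\partial_tw^\delta=\dv G^\delta+f^\delta$
near the support of $\eta$ for small $\delta$.
Test this with $\eta^4w^\delta$, integrate by parts in $t$, and let $\delta\to0$.
All terms converge because $w$, $Dw$, $G$ and $f$ are in $L^2$, and we obtain
\[ \int\eta^4\,G\cdot Dw=-4\int\eta^3w\,G\cdot D\eta+2\int\rho\,\eta^3(\partial_t\eta)\,w^2+\int\eta^4fw. \]
By (\ref{eq:flux}) and the Cauchy--Schwarz inequality,
\[ \kappa^{-1}\|\eta^2Dw\|_{L^2}^2
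 \le C(\kappa,\eta)\,\|\eta w\|_{L^2}\big(\|\eta^2Dw\|_{L^2}+\|\eta w\|_{L^2}+\|\eta f\|_{L^2}\big). \]
Young's inequality now gives the claim.

\end{document}
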